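# Narrative Restrictions and the Frequentist Coverage of Credible Intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Narrative restrictions identify structural vector autoregressions by fixing the sign of a shock at chosen dates. Existing coverage theory for the resulting credible intervals holds the number of dates fixed. I allow any number $m$ of dates in a Gaussian sample of size $T$. The standard Bayesian interval for an impulse response is asymptotically exact whenever $m\to\infty$, however slowly. Coverage of the prior-robust interval tends to one if $m/\sqrt T\to0$ and to the nominal level if $m/\sqrt T\to\infty$. In between, its coverage conditional on the signs can be arbitrarily close to zero. A reweighted version is valid for every $m$, and its length has the optimal order $1/m+1/\sqrt T$.

## 1 Introduction

The historical record often reveals the direction of a macroeconomic shock even when it says little about its size. The US monetary tightening of October 1979 and the loss of oil supply in August 1990 are familiar examples.

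A popular way to use such knowledge is to require a shock in a structural vector autoregression (SVAR) to have the stated sign at each date (Antolín-Díaz and Rubio-Ramírez 2018; Ludvigson, Ma and Ng 2021). These 'narrative restrictions' are attractive because they ask little of economic theory, but they complicate inference. The set of admissible models depends on the realised forecast errors, and the likelihood is flat in some directions and discontinuous in others. Applied work is therefore mostly Bayesian.

This paper determines when the reported credible intervals are also confidence intervals, allowing the number $m$ of restricted dates to be anywhere between one and the sample size $T$. It treats the two intervals in use and proposes a third that is valid for all $m$.

The closest work is by Giacomini, Kitagawa and Read (2022, 2023). In set-identified models the prior matters even in large samples (Moon and Schorfheide 2012; Baumeister and Hamilton 2015), so they adapt the prior-robust approach of Giacomini and Kitagawa (2021). The 2023 paper proves that this approach has asymptotic frequentist coverage when the number of restrictions is fixed. The 2022 paper finds in simulations that coverage exceeds the nominal level and approaches it as restrictions are added. I know of no coverage result for either the standard or the robust interval when the number of restrictions grows, although samplers designed for many restrictions are now available (Berend and Prüser 2025; Read and Zhu 2026).

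The analysis also relates to models with parameter-dependent support (Ibragimov and Has'minskii 1981; Hirano and Porter 2003). In that setting, Chernozhukov and Hong (2004) show that posterior quantiles give valid inference when every observation is informative about the boundary. Here the observations are dependent, and only an arbitrary subset of them is informative about the boundary.

I first show that the standard interval has asymptotically exact coverage whenever $m\to\infty$. No condition is needed on the rate of growth, the spacing of the dates or the pattern of signs.

The robust interval behaves differently. Its coverage tends to one when $m/\sqrt T\to0$ and to the nominal level when $m/\sqrt T\to\infty$, which accounts for the simulation evidence. However, for every positive finite limit of $m/\sqrt T$, there are restrictions and an open set of SVARs for which it undercovers. The guarantee for fixed $m$ therefore does not extend.

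The failure can be removed by weighting each reduced-form draw by the prior mass of its identified set. The resulting interval is valid uniformly in $m$, and no valid interval has length of smaller order.

**Outline.** Section 2 describes the model and the existing intervals. Section 3 gives their coverage, and Section 4 studies the weighted interval. Formal statements and proofs are in Appendices A–D.

**Notation.** $|\cdot|$ is the Euclidean or Frobenius norm, $e_i$ is the $i$th unit vector and $x_+=\max\{x,0\}$. $\Phi$ is the standard normal distribution function and $\bar z=\Phi^{-1}(1-\alpha/2)$.

## 2 SVAR and Narrative Restrictions

This section defines the sampling experiment and the two credible intervals.

### 2.1 Model and restrictions

Let $y_t$ contain $n\ge2$ variables and satisfy
$$
y_t=Bx_t+\Sigma_{tr}Q\varepsilon_t,\qquad t=1,\dots,T. \tag{1}
$$
Here $x_t=(y_{t-1}',\dots,y_{t-p}',1)'$, the initial values are fixed, $\Sigma_{tr}$ is the Cholesky factor of a positive definite matrix $\Sigma$, $Q$ is orthonormal and the $\varepsilon_t$ are independent $N(0,I_n)$.

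Let $\phi=(B,\Sigma)$, $q=Qe_1$ and $\theta=(\phi,q)$. The first shock and the response to it of variable $i$ at horizon $h$ are
$$
\varepsilon_{1t}(\theta)=q'\Sigma_{tr}^{-1}(y_t-Bx_t),\qquad \eta(\theta)=e_i'C_h\Sigma_{tr}q,
$$
where $C_h$ is the reduced-form moving-average coefficient.

A *design* is a nonrandom set $S$ of $m\ge1$ dates, together with signs $s_t\in\{-1,1\}$ for $t\in S$. Put $s_t=0$ at other dates. The narrative restrictions are
$$
s_t\,\varepsilon_{1t}(\theta)\ge0,\qquad t\in S. \tag{2}
$$
Any sign normalisation or traditional sign restrictions confine $\theta$ to a closed set $\mathcal T$, which may be the whole space. The conditional identified set is
$$
IS(\phi)=\{q:(\phi,q)\in\mathcal T\text{ and (2) holds}\}.
$$
When it is nonempty, let $L(\phi)$ and $U(\phi)$ be the minimum and maximum of $\eta$ over it.

Coverage is evaluated under $P_\theta$, the law of the data given that (2) holds. Its density is $2^mf_T(\phi)$ times the indicator of (2), where $f_T$ is the Gaussian reduced-form likelihood. This is the likelihood used by Antolín-Díaz and Rubio-Ramírez (2018). If the dates are fixed and the signs are simply observed, $P_\theta$ is the law given those signs. Results that are uniform over designs then also hold unconditionally.

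Let $\Theta$ consist of the interior points of $\mathcal T$ at which the VAR is stable. Let $\Theta_0$ be the open subset on which $e_i'C_h\Sigma_{tr}$ is not a multiple of $q'$. This condition says that at least one other shock moves variable $i$ at horizon $h$.

### 2.2 Credible intervals

Let $f_0(\phi)$ be a proper prior density that is continuous and positive on the stable region. Let $\omega(\theta)\ge0$ be bounded, zero outside $\mathcal T$, and continuous and positive on $\Theta$. The usual uniform prior for $q$ takes $\omega$ to be the indicator of $\mathcal T$.

The standard posterior is
$$
\Pi(d\theta)\propto f_T(\phi)f_0(\phi)\,\omega(\theta)\,1\{q\in IS(\phi)\}\,d\phi\,dq. \tag{3}
$$
The *standard interval* $CI^{S}$ runs from the $\alpha/2$ to the $1-\alpha/2$ quantile of $\eta$ under $\Pi$.

The robust approach draws from the reduced-form posterior $\Pi_0\propto f_Tf_0$ and discards draws with an empty identified set. This gives
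$$
\Pi_R(d\phi)\propto f_T(\phi)f_0(\phi)\,1\{IS(\phi)\ne\emptyset\}\,d\phi. \tag{4}
$$
The *robust interval* $CI^{R}$ runs from the $\alpha/2$ quantile of $L$ to the $1-\alpha/2$ quantile of $U$ under $\Pi_R$.

## 3 Coverage of the Credible Intervals

This section explains how coverage depends on $m$. The limits in (5) and (6) are uniform over the dates, the signs and compact subsets of $\Theta_0$.

### 3.1 Standard interval

Proposition B.1 shows that
$$
P_\theta\{\eta(\theta)\in CI^{S}\}\to1-\alpha\qquad\text{whenever } m\to\infty. \tag{5}
$$

The smallest of the $m$ restricted shocks is of order $1/m$, so a perturbation of the structural equation of that size can reverse its sign. The posterior accordingly locates the equation, up to scale, within $O_p(1/m)$. It locates $\phi$ within $O_p(1/\sqrt T)$. Any continuous prior is nearly flat on so small a set.

The posterior need not be approximately normal, since it is supported locally on a random polyhedron. The proof therefore does not seek its limit. It uses the fact that Bayesian intervals have exact coverage on average over the prior. It then shows that coverage is asymptotically the same at nearby parameter values, by generating their data from the same shocks.

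### 3.2 Robust interval

Proposition C.1 shows that
$$
P_\theta\{\eta(\theta)\in CI^{R}\}\to
\begin{cases}
1&\text{if } m/\sqrt T\to0,\\
1-\alpha&\text{if } m/\sqrt T\to\infty.
\end{cases} \tag{6}
$$
In the first case the identified set is much wider than the sampling error in $\phi$. In the second it is much narrower. Both intervals then behave as if the structural equation were known up to scale.

#### 3.2.1 When does the robust interval fail?

Suppose that the shock is restricted to be positive on $m$ consecutive dates and that $m/\sqrt T\to\tau\in(0,\infty)$. For each $\delta>0$, Proposition C.2 gives a dimension $n$ and a nonempty open subset of $\Theta_0$ on which
$$
\limsup_{T\to\infty}P_\theta\{\eta(\theta)\in CI^{R}\}\le\Phi\Big(\bar z-\frac{2\tau}{\pi}\Big)-\Phi\Big(-\bar z-\frac{2\tau}{\pi}\Big)+\delta. \tag{7}
$$
For small $\delta$, this is below $1-\alpha$. At the 95 per cent level it is about 0.90, 0.52 and 0.11 for $\tau=1$, 3 and 5.

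A run of positive shocks looks like persistence, and it biases the estimated autoregressive coefficient by about $2m/(\pi T)$. The posterior (4) can correct this bias only by discarding draws. With enough variables, some rotation satisfies the restrictions at nearly every draw, so the bias survives. The standard posterior also uses the size of $IS(\phi)$, and by (5) this is enough to restore coverage.

Combining (6) and (7) along subsequences gives an exact condition. For a given sequence $m=m_T$, the robust interval is asymptotically valid for all models, designs and $\theta\in\Theta_0$ **if and only if $m/\sqrt T$ has no limit point in $(0,\infty)$**.

## 4 Inference with Any Number of Restrictions

A researcher has one value of $m$ and cannot tell which limit applies. This section gives an interval that avoids the choice.

### 4.1 Weighted interval

Define the *weighted interval* $CI^{W}$ in the same way as $CI^{R}$, but draw $\phi$ from the standard posterior (3). This replaces the indicator in (4) by $\int_{IS(\phi)}\omega(\phi,q)\,dq$. To compute it, run the standard sampler and evaluate $L$ and $U$ at each retained draw. There is no tuning parameter.

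Proposition D.1 shows that, for each compact $\mathcal K\subset\Theta_0$,
$$
\liminf_{T\to\infty}\ \inf_{\text{designs}}\ \inf_{\theta\in\mathcal K}P_\theta\{\eta(\theta)\in CI^{W}\}\ge1-\alpha. \tag{8}
$$
The infimum ranges over all $m$ from one to $T$. Table 1 compares the three intervals.

**Table 1: Limiting Coverage**

| | $m$ bounded | $m\to\infty$, $m/\sqrt T\to0$ | $m/\sqrt T\to\tau\in(0,\infty)$ | $m/\sqrt T\to\infty$ |
|---|---|---|---|---|
| Standard | no guarantee | $1-\alpha$ | $1-\alpha$ | $1-\alpha$ |
| Robust | $1$ | $1$ | can be below $1-\alpha$ | $1-\alpha$ |
| Weighted | $1$ | $1$ | at least $1-\alpha$ | $1-\alpha$ |

### 4.2 How short can a valid interval be?

The weighted interval has length $O_p(r_T)$, where
$$
r_T=\frac1m+\frac1{\sqrt T}.
$$
Proposition D.2 shows that no interval with locally uniform coverage improves on this order. About $\sqrt T$ signs are therefore necessary and sufficient for the parametric rate.

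For comparison, the signs can be used as an external instrument (Giacomini, Kitagawa and Read 2022). That estimator averages over $m$ dates and has error of order $1/\sqrt m$.

### 4.3 The role of the assumptions

The faster rate requires every sign to be correct, whereas an instrument tolerates some misclassification (see Plagborg-Møller 2022). The results also assume Gaussian shocks and the sampling law $P_\theta$. They do not address dates selected because their shocks were large, or restrictions on historical decompositions.

The example behind (7) uses many variables and weak dynamics, so it does not measure the distortion in a typical application. It is conditional on the signs, as is the fixed-$m$ guarantee of Giacomini, Kitagawa and Read (2023). I do not determine the coverage of $CI^R$ averaged over random signs when $m$ is of order $\sqrt T$. Results (5) and (8) do cover that case.

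## 5 Conclusion

The frequentist case for a Bayesian interval under narrative restrictions depends on how many restrictions there are. With a fixed number, the prior-robust interval is valid. With a growing number, the standard interval is asymptotically exact, while the robust interval can fail when the number is of order $\sqrt T$. Computing the robust bounds at draws from the standard posterior gives valid inference in every case, with length of optimal order.

---

## Appendix A: Localising the Posterior

This appendix introduces local coordinates and shows that the posteriors concentrate on bounded sets in them.

Throughout the appendices, the sequence of designs is arbitrary and the data are drawn from $P_{\theta_T}$, where $\theta_T\to\theta_*\in\Theta$. A limit along all such sequences is uniform over designs and compact parameter sets. By passing to subsequences, I may assume that $m$ is bounded or tends to infinity.

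Positive constants $c$ and $C$ may change between lines. Neither they nor the $O_p$ and $o_p$ terms depend on the point at which the likelihood is evaluated. 'Wpa1' means with probability approaching one.

**Shocks.** Write $\varepsilon_t=(\varepsilon_{1t},w_t')'$. Under $P_\theta$ all components of all shocks are independent. They are standard normal, except that $s_t\varepsilon_{1t}$ is half-normal for $t\in S$. Put $\mu=\sqrt{2/\pi}<1$. The half-normal law has mean $\mu$, density at most $\mu$ and hazard rate at least $\mu$, so $P(|\varepsilon_{1t}|\ge x)\le e^{-\mu x}$.

Complete $q$ to $Q$ smoothly near $\theta_*$. One sequence of shocks then generates data at every nearby $\theta$. By stability, $x_t$ is a bounded deterministic term plus a moving average of past shocks. The moving-average coefficients and their derivatives in $\theta$ decay geometrically, uniformly near $\theta_*$. Hence $x_t$ has bounded moments of all orders, and
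$$
\sup_t\mathbb E|x_t(\theta)-x_t(\bar\theta)|^2\le C|\theta-\bar\theta|^2. \tag{A1}
$$

**Coordinates.** Let $A=Q'\Sigma_{tr}^{-1}$ at the true parameter. Describe a candidate $\tilde\theta=(\tilde B,\tilde\Sigma,\tilde q)$ by
$$
\Gamma=A(\tilde B-B),\qquad \Omega=I+D=A\tilde\Sigma A',\qquad v'=\tilde q'\tilde\Sigma_{tr}^{-1}A^{-1}.
$$
Then $\varepsilon_{1t}(\tilde\theta)=v'(\varepsilon_t-\Gamma x_t)$ and $v'\Omega v=1$. Subscripts 1 and 2 refer to the first row or column and to the remaining ones. When $v_1>0$, define
$$
g=v_2/v_1,\qquad b=\Gamma_1'+\Gamma_2'g,\qquad\gamma=(g',b')',\qquad z_t=s_t(-w_t',x_t')'.
$$
The narrative restrictions then state that $\gamma$ belongs to the polyhedron
$$
\mathcal P=\{\gamma: z_t'\gamma\le|\varepsilon_{1t}|\text{ for all }t\in S\}.
$$

Call a candidate *feasible* if $\tilde q\in IS(\tilde\phi)$. Near $\theta_*$, this is equivalent to $\gamma\in\mathcal P$. The variables $(g,b,\Gamma_2,D)$ are smooth local coordinates that vanish at the truth. With $\bar m=\max\{m,\sqrt T\}$, the rescaled coordinates for $\tilde\theta$ and $\tilde\phi$ are
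$$
\xi=(mg,\ \bar mb,\ \sqrt T\,\Gamma_2,\ \sqrt TD),\qquad \chi=(\bar m\Gamma_1,\ \sqrt T\,\Gamma_2,\ \sqrt TD).
$$
Bounded $\xi$ implies bounded $\chi$.

**Likelihood.** Define
$$
M=\frac1T\sum_tx_tx_t',\qquad\lambda=\frac\mu T\sum_ts_tx_t,
$$
$$
R_1=\sum_t(\varepsilon_t\varepsilon_t'-I),\qquad R_2=\sum_t(\varepsilon_t-\mu s_te_1)x_t'.
$$
The sums $R_1$ and $R_2$ have martingale-difference terms and are $O_p(\sqrt T)$. Also $T\lambda=O_p(m)$. The Cauchy–Schwarz inequality gives, for every vector $u$,
$$
|u'\lambda|\le\mu\,(u'Mu)^{1/2}. \tag{A2}
$$
The Gaussian log-likelihood ratio of the candidate to the truth is
$$
\begin{aligned}
\ell={}&-\tfrac T2\big[\log\det\Omega+\operatorname{tr}(\Omega^{-1}-I)\big]-\tfrac T2\operatorname{tr}(\Omega^{-1}\Gamma M\Gamma')\\
&-\tfrac12\operatorname{tr}[(\Omega^{-1}-I)R_1]+\operatorname{tr}(\Omega^{-1}\Gamma R_2')+Te_1'\Omega^{-1}\Gamma\lambda.
\end{aligned} \tag{A3}
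$$

For a unit vector $u=(u_g',u_b')'$ partitioned like $\gamma$, let $\Lambda(u)=m^{-1}\sum_S(z_t'u)_+$.

**Lemma A.1.** *There are constants $c_0,C_0>0$ with the following properties.*

1. *Wpa1, $c_0I\le M\le C_0I$.*
2. *If $m\to\infty$, then wpa1 $m^{-1}\sum_S|z_t|\le C_0$, and $m^{-1}\sum_S|z_t'u|\ge c_0$ for all unit $u$.*
3. *If $m\to\infty$, then for each $\delta>0$ there is $\delta'>0$ such that, wpa1, $\Lambda(u)\ge\delta'$ for all unit $u$ with $|u_g|\ge\delta$.*

*Proof.* The Efron–Stein inequality bounds the variance of a function of independent variables by half the sum of the expected squared changes from resampling each one. Resampling $\varepsilon_j$ changes $z_t$, for $t\ge j$, by at most $C\rho^{t-j}$ in $L^2$, where $\rho<1$. For any 1-Lipschitz function $f$, therefore,
$$
\operatorname{Var}\sum_Sf(z_t)\le C\sum_j\Big(\sum_{t\in S,\,t\ge j}\rho^{t-j}\Big)^2\le Cm.
$$
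The averages in parts 2 and 3 are thus within $o_p(1)$ of their means. A finite net on the sphere makes this uniform in $u$. It remains to bound the means.

Let $u_0$ be the intercept coordinate of $u$ and $u_1$ the rest. For $t>p$, the vector $(w_t,y_{t-1},\dots,y_{t-p})$ is an invertible linear function of $(w_t,\varepsilon_{t-1},\dots,\varepsilon_{t-p})$ plus an independent term. Hence $\operatorname{Var}(z_t'u)\ge c|u_1|^2$. Also $|\mathbb Ez_t'u|\ge|u_0|-C|u_1|$, so $\mathbb E(z_t'u)^2\ge c$. Bounded fourth moments and Hölder's inequality give $\mathbb E|z_t'u|\ge c$. This proves part 2.

The vector $w_t$ is independent of $x_t$. If $|u_g|\ge\delta$, Jensen's inequality gives $\mathbb E(z_t'u)_+\ge\mathbb E(\delta N-C)_+>0$, where $N$ is standard normal. This proves part 3.

The argument for part 2, applied to $x_t$ at all dates, bounds $T^{-1}\sum_t|x_t'u|$ below, and hence bounds $M$ below. The upper bound follows from $\sum_t|x_t|^2\le C(T+\sum_t|\varepsilon_t|^2)$. ∎

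**Lemma A.2.**

1. *For any $m$ and $\kappa>0$, $\mathcal P$ contains $\{|\gamma|\le\kappa/m\}$ with probability at least $1-C\kappa$.*
2. *If $m\to\infty$, there is $c_1>0$ such that, for each $\delta>0$, wpa1 all $\gamma\in\mathcal P$ satisfy*
$$
|g|\le\delta|\gamma|+O_p(1/m),\qquad T\lambda'b\le O_p(1)-c_1m|\gamma|. \tag{A4}
$$
3. *If $m\to\infty$ and $K$ is fixed, wpa1 every feasible candidate with $|\Gamma|\le K$ has $v_1>0$.*

*Proof.* The variable $|\varepsilon_{1t}|$ is independent of $z_t$ and the past. Part 1 follows by summing $P(|\varepsilon_{1t}|<\kappa|z_t|/m)\le C\kappa/m$ over $S$.

For part 2, take $\delta'\le c_0/8$ from Lemma A.1. Let $\{u_j\}$ be a finite net of the sphere with mesh $\varrho=\delta'/(4C_0)$, and put
$$
c_{jt}=\frac Km\,(z_t'u_j-\varrho|z_t|)_+.
$$
Suppose that some $\gamma\in\mathcal P$ has $|\gamma|\ge K/m$ and $\Lambda(u)\ge\delta'$, where $u=\gamma/|\gamma|$. Since $\mathcal P$ is convex and contains zero, $Ku/m\in\mathcal P$. On the event in Lemma A.1, the nearest $u_j$ then satisfies
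$$
c_{jt}\le|\varepsilon_{1t}|\ \text{ for all }t\in S,\qquad\sum_Sc_{jt}\ge K\delta'/2.
$$
Successive conditioning gives
$$
\mathbb E\prod_{t\in S}1\{|\varepsilon_{1t}|\ge c_{jt}\}\,e^{\mu c_{jt}}\le1.
$$
By Markov's inequality, the preceding event has probability at most $e^{-\mu K\delta'/2}$ for each $j$. Thus every $\gamma\in\mathcal P$ outside a ball of radius $O_p(1/m)$ has $\Lambda(u)<\delta'$.

For such $\gamma$, Lemma A.1 gives $|g|\le\delta|\gamma|$. Using $x=2x_+-|x|$ and $\sum_Ss_tw_t=O_p(\sqrt m)$,
$$
T\lambda'b=\mu\sum_Sz_t'\gamma+\mu g'\sum_Ss_tw_t\le\mu m|\gamma|\,\big(2\delta'-c_0+o_p(1)\big).
$$
This gives (A4) with $c_1=\mu c_0/2$. Inside the ball, (A4) is immediate.

For part 3, rescale so that $|v|=1$ and put $\bar\gamma=(v_2',v'\Gamma)'$. Then $|\bar\gamma|\le1+K$, and feasibility implies $z_t'\bar\gamma\le v_1|\varepsilon_{1t}|$ on $S$. If $v_1\le0$, every positive multiple of $\bar\gamma$ lies in $\mathcal P$. Part 2 with small $\delta$ gives $|v_2|\le1/2$, so $|v_1|\ge1/2$. Consequently $|\varepsilon_{1t}|\le2(1+K)|z_t|$ on $S$.

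Wpa1, at least $m/2$ of these dates have $|z_t|\le2C_0$. At each such date, the last inequality has conditional probability at most some fixed $p_0<1$. Successive conditioning bounds the probability of the whole event by $p_0^{m/2}+o(1)$. ∎

**Lemma A.3.** *For each sufficiently small $\delta_0>0$ there is $c>0$ with the following properties.*

1. *If $m\to\infty$, then wpa1 every feasible candidate with $\ell>-cT$ has $v_1>0$, $|g|+|\Gamma|+|D|\le\delta_0$ and $\ell\le O_p(1)-c(|\xi|+|\chi|)$.*
2. *If $m=O(\sqrt T)$, then wpa1 every $\tilde\phi$ with $\ell>-cT$ has $|\Gamma|+|D|\le\delta_0$ and $\ell\le O_p(1)-c|\chi|$.*
3. *For any $m$, $\ell=O_p(1)$ uniformly on bounded sets of $\chi$.*

*Proof.* Part 3 follows from (A3), because $e_1'\Omega^{-1}\Gamma=\Gamma_1+O(1/T)=O(1/m)$ on such sets. Part 1 has a global step and a local step.

*Global step.* Choose $F$ with $F'F=\Omega^{-1}$ and first row $v'$, which is possible because $v'\Omega v=1$. Let $G=F\Gamma$, and denote its $j$th row by $G_{j\cdot}$. Then
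$$
\frac\ell T=\log|\det F|+\frac{n-|F|^2-\operatorname{tr}(GMG')}2+\sum_{j=1}^n(e_j'Fe_1)\,G_{j\cdot}\lambda+o_p(1)(1+|F|^2+|G|^2).
$$
By (A2), the $j$th term of the sum is at most $\frac\mu2[(e_j'Fe_1)^2+G_{j\cdot}MG_{j\cdot}']$. Since $\mu<1$, wpa1 the inequality $\ell\ge-T$ confines $(F,G)$ to a fixed compact set on which $F$ is nonsingular.

For feasible candidates in this set, Lemma A.2 gives $F_{11}>0$. Multiplying (A4) by $F_{11}$, and recalling that $\delta$ is arbitrary, gives $F_{12}=o_p(1)$ and $G_{1\cdot}\lambda\le o_p(1)$. Therefore
$$
\ell/T\le\psi(F_{11})+\psi(F_{22})-c(|F_{21}|^2+|G|^2)+o_p(1),
$$
where $\psi(X)=\log|\det X|-\frac12\operatorname{tr}(X'X-I)$. The function $\psi$ is nonpositive and vanishes only at orthonormal matrices. By compactness, for small enough $c$, $\ell>-cT$ implies $|g|+|\Gamma|+|D|\le\delta_0$.

*Local step.* Let $V=T[|D|^2/4+\operatorname{tr}(\Gamma M\Gamma')/2]$. The first line of (A3) equals $-V(1+O(\delta_0))$. The terms in $R_1$ and $R_2$ are $O_p(\sqrt V)$. The last term equals
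$$
T\lambda'b-Tg'\Gamma_2\lambda-TD_{11}\Gamma_1\lambda-TD_{12}\Gamma_2\lambda+O(\delta_0V).
$$
Wpa1 $|T\lambda|\le C_0m$, and $|\Gamma_1|\le|b|+\delta_0|g|$. The second and third terms are thus bounded by $C\delta_0m|\gamma|$. The fourth is at most $\mu V$, by (A2) and $|D|^2\ge2|D_{12}|^2$. Using (A4),
$$
\ell\le O_p(1)-(c_1-C\delta_0)m|\gamma|-(1-\mu-C\delta_0)V+O_p(\sqrt V).
$$
For small $\delta_0$, this is at most $O_p(1)-c(m|\gamma|+\sqrt V)$. Part 1 follows because $|\xi|+|\chi|\le C(m|\gamma|+\sqrt V)$ in this neighbourhood.

In part 2, $\lambda=O_p(T^{-1/2})$. The global step gives $\ell/T\le\psi(F)-c|G|^2+o_p(1)$ without using feasibility. In the local step, the last term of (A3) is $O_p(\sqrt V)$. The same reasoning then applies. ∎

A quantity is *bounded under* a posterior if it is $O_p(1)$ when the candidate is drawn from that posterior.

**Corollary A.1.**

1. *If $m\to\infty$, $\xi$ is bounded under $\Pi$. On each bounded set, its density is $O_p(1)$ and proportional to $(1+o(1))e^\ell1\{\gamma\in\mathcal P\}$.*
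2. *For any $m$, $\chi$ is bounded under $\Pi$ and $\Pi_R$. On each bounded set, its density under $\Pi_R$ is $O_p(1)$ and proportional to $(1+o(1))e^\ell1\{IS(\tilde\phi)\neq\emptyset\}$. If $m=O(\sqrt T)$, the same holds for $\Pi_0$ without the indicator.*
3. *If $m\to\infty$ and $K$ is fixed, wpa1 all feasible candidates with $|\chi|\le K$ have $v_1>0$ and $|\xi|\le O_p(1)$.*

*Proof.* Before rescaling, the prior density in the local coordinates is continuous and positive near the origin. This gives the stated forms of the densities.

By Lemma A.2(1), with probability at least $1-C\kappa$ all candidates with $|\xi|\le\kappa$ are feasible for small $\kappa$. On the same event, $g=0$ is feasible whenever $|\chi|\le\kappa$. Lemma A.3(3) then bounds the normalising constants away from zero in probability, in the rescaled coordinates.

The priors are proper, so candidates with $\ell\le-cT$ contribute at most $e^{-cT}$ times a power of $T$. By Lemma A.3, the remaining integrand is bounded by $O_p(1)e^{-c|\xi|}$ or $O_p(1)e^{-c|\chi|}$. This proves parts 1 and 2, except for $\Pi$ with bounded $m$.

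In that case, the marginal of $\Pi$ reweights $\Pi_0$ by $\int_{IS(\tilde\phi)}\omega\,dq$. This weight is bounded. For large $T$, Lemma A.2(1) shows that it exceeds $c\kappa^{n-1}$ on $\{|\chi|\le1\}$ with probability at least $1-C\kappa$. Hence $\chi$ remains bounded.

Part 3 follows by combining parts 1 and 3 of Lemma A.3. ∎

## Appendix B: Coverage of the Standard Interval

This appendix proves (5). Deducing frequentist coverage from priors that shrink to a point is a device used by Bickel and Ghosh (1990) in regular models. Here the required continuity comes from (A1).

**Proposition B.1.** *Let $\theta_*\in\Theta_0$ and $m\to\infty$. Define $p_T(\theta)=\Pi\{\eta(\tilde\theta)\le\eta(\theta)\}$, with the data generated at $\theta$. Then $p_T(\theta_T)$ converges in distribution to the uniform law on $[0,1]$. The coverage of $CI^S$ tends to $1-\alpha$.*

*Proof.* *Step 1: linearisation.* The candidate's impulse response is
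$$
\eta(\tilde\theta)=\frac{e_i'\tilde C_hA^{-1}\Omega\bar v}{(\bar v'\Omega\bar v)^{1/2}},\qquad\bar v=(1,g')'.
$$
At the origin, its gradients in $g$ and in $D_{21}$ both equal the vector $a$ formed by the last $n-1$ entries of $e_i'C_h\Sigma_{tr}Q$. This vector is nonzero on $\Theta_0$. Uniformly on bounded sets of $\xi$, therefore,
$$
\eta(\tilde\theta)-\eta(\theta_T)=d_T'\xi+o(r_T),\qquad cr_T\le|d_T|\le Cr_T, \tag{B1}
$$
where the rescaled gradient $d_T$ is evaluated at $\theta_*$.

Within a bounded set, the events $\{\eta(\tilde\theta)\le\eta(\theta_T)\}$ and $\{d_T'\xi\le0\}$ differ only inside a slab of vanishing width. Corollary A.1 gives
$$
p_T(\theta_T)=\Pi\{d_T'\xi\le0\}+o_p(1). \tag{B2}
$$

*Step 2: common shocks.* Let $\bar\theta_T\to\theta_*$ be another sequence. Generate a second sample from the same shocks, and use local coordinates centred at $\bar\theta_T$ for it. Mark its statistics with bars. Then $\bar R_1=R_1$, and (A1) gives
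$$
\bar R_2-R_2=o_p(\sqrt T),\qquad\bar M-M=o_p(1),\qquad T(\bar\lambda-\lambda)=o_p(m). \tag{B3}
$$
On bounded sets of $\xi$, $\Gamma=O(T^{-1/2})$ and $e_1'\Omega^{-1}\Gamma=O(1/m)$. By (A3), $\bar\ell-\ell=o_p(1)$ uniformly on those sets.

For a given $\gamma$, the indicators of $\mathcal P$ and $\bar{\mathcal P}$ differ only if some $|\varepsilon_{1t}|$ lies between $z_t'\gamma$ and $\bar z_t'\gamma$. Uniformly over $|\gamma|\le K/m$, this has probability at most
$$
\mu\sum_S\mathbb E|(z_t-\bar z_t)'\gamma|=o(1).
$$
Fubini's theorem and Lemma A.3(3) now yield
$$
\int_{|\xi|\le K}\big|e^{\ell}1\{\gamma\in\mathcal P\}-e^{\bar\ell}1\{\gamma\in\bar{\mathcal P}\}\big|\,d\xi=o_p(1).
$$
By Corollary A.1, the two posteriors for $\xi$ are within $o_p(1)$ in total variation. The vector $d_T$ is the same for both sequences, so (B2) gives
$$
p_T(\bar\theta_T)-p_T(\theta_T)=o_p(1). \tag{B4}
$$

*Step 3: averaging.* Let $\mathcal N_T$ be the ball of radius $r_T^{1/2}$ around $\theta_*$. Draw $\vartheta$ from the prior conditioned on $\mathcal N_T$, independently of the shocks, and generate the data at $\vartheta$. Given the data, $\vartheta$ has law $\Pi(\cdot\mid\mathcal N_T)$.

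The function $\eta$ is analytic and nonconstant, so its posterior distribution has no atoms. Hence
$$
p_T^\circ=\Pi\{\eta(\tilde\theta)\le\eta(\vartheta)\mid\mathcal N_T\}
$$
is exactly uniform on $[0,1]$.

Wpa1, $\vartheta$ is at least $r_T^{3/4}$ from the boundary of $\mathcal N_T$. Corollary A.1 and (B4) hold along every deterministic sequence, and so hold uniformly over $\mathcal N_T$. The corollary gives $|\tilde\theta-\vartheta|=O_p(r_T)$ under $\Pi$. Thus $\Pi(\mathcal N_T)=1-o_p(1)$, and
$$
p_T^\circ=p_T(\vartheta)+o_p(1)=p_T(\theta_T)+o_p(1).
$$
This proves the first claim.

The interval covers when $\alpha/2<p_T<1-\alpha/2$, and it fails to cover when $p_T$ lies outside the closure of that range. The second claim follows. ∎

## Appendix C: Coverage of the Robust Interval

This appendix proves (6) and (7). Write $\eta_T=\eta(\theta_T)$.

**Proposition C.1.** *Let $\theta_*\in\Theta_0$. The coverage of each of $CI^R$ and $CI^W$ tends to one if $m/\sqrt T\to0$, and to $1-\alpha$ if $m/\sqrt T\to\infty$.*

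*Proof.* *Few restrictions.* Fix $K$ and a small $\kappa>0$, and put $g_\pm=\pm\kappa a/(2m|a|)$. If $|\chi|\le K$, the corresponding $b$ is $O(T^{-1/2})=o(1/m)$. For large $T$, Lemma A.2(1) shows that, with probability at least $1-C\kappa$, both $g_+$ and $g_-$ are feasible at every such $\tilde\phi$. At these candidates,
$$
\pm(\eta(\tilde\theta)-\eta_T)\ge c\kappa/m-O(T^{-1/2})>0.
$$
Let $K\to\infty$ and $\kappa\to0$. By Corollary A.1(2), the posterior probability of $L<\eta_T<U$ tends to one in probability under both $\Pi_R$ and $\Pi$. Coverage therefore tends to one.

*Many restrictions.* Now $\bar m=m$ eventually. Write $\chi=(\chi_1,\chi_2)$, with $\chi_1=m\Gamma_1'$ and $\chi_2=\sqrt T(\Gamma_2,D)$. By (B1) and Corollary A.1, each of $\eta$, $L$ and $U$ has the expansion
$$
\eta_T+T^{-1/2}\big(d'\chi_2+o_p(1)\big) \tag{C1}
$$
under the relevant posterior, for one fixed $d\ne0$. I show that the laws of $\chi_2$ under $\Pi$ and $\Pi_R$ merge.

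Let $\ell_2(\chi_2)$ be the value of $\ell$ at $\Gamma_1=0$. Since $\sqrt T/m\to0$, (A3) gives, uniformly on bounded sets,
$$
\ell=(T/m)\lambda'\chi_1+\ell_2(\chi_2)+o_p(1).
$$
On a bounded product set in $\xi$, $\chi_1=mb+o(1)$. The density of $\Pi$ there factorises, up to $1+o_p(1)$, into $e^{\ell_2(\chi_2)}$ and a function of $\gamma$.

For $\Pi_R$, take a bounded product set in $\chi$, and let $K'=O_p(1)$ be the bound in Corollary A.1(3). On this set, $IS(\tilde\phi)$ is nonempty exactly when $\chi_1$ belongs to
$$
\mathcal V(\Gamma_2)=\{m(b-\Gamma_2'g):\gamma\in\mathcal P,\ m|\gamma|\le K'\}.
$$
These sets are convex and have radius $O_p(1)$. They are within Hausdorff distance $O_p(T^{-1/2})$ of $\mathcal V(0)$.

By Steiner's formula, enlarging a convex subset of a fixed ball by a small distance $\varrho$ adds volume $O(\varrho)$. Thus $\mathcal V(\Gamma_2)$ and $\mathcal V(0)$ differ by volume $o_p(1)$. The density of $\Pi_R$ therefore also factorises, with $L^1$ error $o_p(1)$ and the same factor $e^{\ell_2(\chi_2)}$.

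Letting the product sets grow, the two laws of $\chi_2$ are within $o_p(1)$ in total variation. By (C1) and the density bounds, the posterior distribution functions of $L$ and $U$ at $\eta_T$, and their left limits, all equal $p_T(\theta_T)+o_p(1)$. Proposition B.1 completes the proof. ∎

**Proposition C.2.** *Take $p=1$, $y_0=0$ and $i=h=1$, with no traditional restrictions. Let $S=\{1,\dots,m\}$, with $s_t=1$ on $S$ and $m/\sqrt T\to\tau\in(0,\infty)$. For each $\delta>0$ and all sufficiently large $n$, (7) holds uniformly on a nonempty open subset of $\Theta_0$.*

*Proof.* Let $\theta_*$ have $B=0$, $\Sigma=I$ and $Q=I$. It belongs to $\Theta$ and to the closure of $\Theta_0$. It suffices to prove (7), with $\delta/2$ in place of $\delta$, along every sequence $\theta_T\to\theta_*$. A diagonal argument then gives (7) on a neighbourhood of $\theta_*$, which can be intersected with $\Theta_0$.

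In this proof, $T\to\infty$ with $n$ fixed, and $C$ depends only on $\tau$.

*Step 1: the reduced-form posterior.* The regressor at $\theta_*$ is $x_t^0=(\varepsilon_{t-1}',1)'$, with $\varepsilon_0=0$. The bounds (B3) use only (A1). Together with the law of large numbers, they give $M=I+o_p(1)$ and
$$
\Delta\equiv T^{-1/2}\sum_t\varepsilon_{1t}x_t=\beta_0+Z+o_p(1),
$$
where
$$
\beta_0=\tau\,(2/\pi,0,\dots,0,\mu)',\qquad Z=T^{-1/2}\sum_{t>m+1}\varepsilon_{1t}x_t^0.
$$
The vector $Z$ is independent of $\varepsilon_1,\dots,\varepsilon_m$. It converges in distribution to $N(0,I_{n+1})$ by the martingale central limit theorem.

On bounded sets of $\chi$, $\ell$ equals $\sqrt T\,\Gamma_1\Delta-T|\Gamma_1|^2/2$, plus a function of $(\Gamma_2,D)$, plus $o_p(1)$. By Corollary A.1(2), the law of $\sqrt T\,\Gamma_1'$ under $\Pi_0$ is within $o_p(1)$ of $N(\Delta,I)$ in total variation. A draw from $\Pi_0$ can thus be constructed so that
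$$
\sqrt T\,\Gamma_1'=\beta+o_p(1),\qquad\beta=\beta_0+Z+N,
$$
where $N$ is an independent standard normal vector. The vector $\beta$ is independent of $\varepsilon_1,\dots,\varepsilon_m$, and $\mathbb E|\beta|^2\le Cn$.

*Step 2: few draws are discarded.* Put
$$
H=n^{2/3},\qquad J=\{t\le m:\sqrt T|\varepsilon_{1t}|\le H\},\qquad\sigma_t=\max\{\sqrt T|\varepsilon_{1t}|,H\}.
$$
The bound on the half-normal density gives
$$
\mathbb E\,\#J\le CH,\qquad\sum_{t\le m}\mathbb E\sigma_t^{-k}\le CH^{1-k}\quad(k\ge2). \tag{C2}
$$
As in the Hebb rule for a perceptron, rotate towards the sum of the nearly binding observations:
$$
g=\frac H{(n-1)\sqrt T}\sum_{j\in J}w_j,\qquad\nu_t=\sqrt T\,g'w_t-H\,1\{t\in J\}.
$$
Given the first shock at all dates, $\nu_t$ is a centred polynomial of degree two in independent normal variables. Its variance is at most $2H^2\#J/(n-1)$. By Gaussian hypercontractivity, the $L^6$ norm of such a polynomial is at most five times its $L^2$ norm.

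It follows that the conditional sixth moment of $\nu_t$ is at most $Cn^{63/20}$ when $\#J\le n^{1/20}H$. Given $\beta$ and $\varepsilon_{1t}$, the sixth moment of $\beta'x_t^0$ is at most $C|\beta|^6$. This is at most $Cn^{63/20}$ when $|\beta|^2\le n^{21/20}$. The conditions on $\#J$ and $\beta$ fail with probability at most $Cn^{-1/20}$.

Markov's inequality and (C2) therefore give
$$
P\big\{\max(|\nu_t|,|\beta'x_t^0|)>\sigma_t/3\text{ for some }t\le m\big\}\le Cn^{-1/20}+Cn^{63/20}H^{-5}\equiv\delta_n.
$$
Since $63/20<10/3$, $\delta_n\to0$. Outside this event, for all $t\le m$,
$$
\sqrt T(|\varepsilon_{1t}|+g'w_t)-\beta'x_t^0\ge\sigma_t+\nu_t-\beta'x_t^0\ge\sigma_t/3. \tag{C3}
$$

The actual restrictions have $\sqrt T\,b'x_t$ in place of $\beta'x_t^0$. Both $g$ and $\Gamma_2$ are $O_p(T^{-1/2})$, so $\sqrt T\,b=\beta+o_p(1)$. The pair $(x_t,x_t^0)$ is independent of $\sigma_t$. By (A1) and (C2) with $k=2$,
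$$
\sum_{t\le m}\frac{|x_t|^2}{\sigma_t^2}=O_p(1),\qquad\sum_{t\le m}\frac{|x_t-x_t^0|^2}{\sigma_t^2}=o_p(1).
$$
The replacement thus changes (C3) by $o_p(1)\sigma_t$, uniformly in $t$, and $g$ remains feasible. Consequently,
$$
\limsup_{T\to\infty}\mathbb E\,\Pi_0\{IS(\tilde\phi)=\emptyset\}\le\delta_n. \tag{C4}
$$

*Step 3: coverage.* At $\theta_*$, the only nonzero derivative of $\eta$ is with respect to the first entry $\Gamma_{11}$ of $\Gamma_1$, and it equals one. By Corollary A.1(2) and (3), both $L$ and $U$ equal $\eta_T+\Gamma_{11}+o_p(T^{-1/2})$ under $\Pi_R$.

The total variation distance between $\Pi_R$ and $\Pi_0$ is $\Pi_0\{IS=\emptyset\}$. Step 1 and the density bound in Corollary A.1(2) give
$$
\min\big\{\Pi_R(L\le\eta_T),\ \Pi_R(U\ge\eta_T)\big\}\le\Phi(-|\Delta_1|)+\Pi_0\{IS=\emptyset\}+o_p(1).
$$
Coverage requires the left side to be at least $\alpha/2$. The first entry $\Delta_1$ converges in distribution to $X\sim N(2\tau/\pi,1)$. By (C4) and Markov's inequality, the limit superior of coverage is at most
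$$
P\big\{\Phi(-|X|)\ge\alpha/2-\sqrt{\delta_n}\big\}+\sqrt{\delta_n}.
$$
As $n\to\infty$, this tends to $P\{|X|\le\bar z\}$, which proves (7). ∎

**Remarks.** The factor $e^{\ell_2}$ in Proposition C.1 is the likelihood ratio when $\gamma=0$ is known. This is the sense in which many restrictions are as useful as knowing the structural equation up to scale.

Proposition C.2 does not depend on the use of equal tails. In the units of Step 3, the robust posterior approaches $N(\Delta_1,1)$ as first $T$ and then $n$ grows. The unique shortest interval of mass $1-\alpha$ for that law is $\Delta_1\pm\bar z$, so the shortest robust credible interval obeys the same bound.

## Appendix D: Validity and Optimal Length of the Weighted Interval

This appendix proves the claims in Section 4.

**Proposition D.1.** *The weighted interval satisfies (8). Its length is $O_p(r_T)$, uniformly over designs and compact subsets of $\Theta_0$.*

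*Proof.* Suppose that $m\to\infty$. Since $L\le\eta\le U$ almost surely under $\Pi$, $CI^W$ contains $CI^S$, and Proposition B.1 gives coverage. Corollary A.1(2) and (3), with (B1), show that $L-\eta_T$ and $U-\eta_T$ are $O_p(r_T)$ under $\Pi$. The same then holds for their posterior quantiles.

If $m$ is bounded, Proposition C.1 gives coverage. In this case $r_T$ is bounded away from zero, and $L$ and $U$ are bounded under $\Pi$ because $\chi$ is. Every sequence of designs has a subsequence of one of these two kinds. ∎

**Proposition D.2.** *Fix $\theta\in\Theta_0$, $\alpha<1/2$ and a sequence of designs. Suppose that an interval has asymptotic coverage at least $1-\alpha$, uniformly on a neighbourhood of $\theta$. For each $\delta>0$ there is $c>0$ such that*
$$
\liminf_{T\to\infty}P_\theta\{\text{length}\ge cr_T\}\ge1-2\alpha-\delta.
$$

*Proof.* Fix a small $\kappa>0$ and define a candidate $\tilde\theta_T$ in the coordinates centred at $\theta$. If $m\le\sqrt T$, set $g=\kappa a/(m|a|)$. Otherwise set $D_{21}=D_{12}'=\kappa a/(\sqrt T|a|)$. Set all remaining coordinates to zero. In both cases $|\eta(\tilde\theta_T)-\eta(\theta)|\ge c\kappa r_T$.

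The total variation distance between $P_\theta$ and $P_{\tilde\theta_T}$ is
$$
\mathbb E_\theta\big(1-e^\ell1\{\gamma\in\mathcal P\}\big)_+.
$$
In the first case $\ell=0$, and Lemma A.2(1) bounds this distance by $C\kappa$. In the second case $\gamma=0$, and (A3) bounds it by $\mathbb E|\ell|\le C\kappa$.

Under $P_\theta$, the interval therefore contains both $\eta(\theta)$ and $\eta(\tilde\theta_T)$ with probability at least $1-2\alpha-C\kappa-o(1)$. Taking $\kappa\le\delta/C$ completes the proof. ∎
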